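\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\rka}{\mathsf{rk}_{\rm ab}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
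\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}
\newtheorem*{Example}{Example}

\begin{document}

\title{Nilpotent groups of abelian rank $\le n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $f(n)$ be the largest Hirsch length of a finitely generated nilpotent group whose abelian subgroups
have torsion-free rank at most $n$. J.S.\ Wilson asked for the behavior of $f(n)$ for large $n$, and the known
bounds are of order $n^2/8$ and $n^2/2$. We prove that $f(n)=n^2/4+O(n\log n)$. For the upper bound, we show that a nilpotent Lie algebra with
small abelian subalgebras has a metabelian subalgebra of small codimension. The lower bound is attained by groups of class $2$ that are
defined over dihedral number fields. \end{abstract}

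\maketitle

\section*{Introduction}
Let $\fg$ be a finite-dimensional nilpotent Lie algebra over a field $F$. We call
\[ \rka(\fg) := \max\{\dim_F\fa \ ; \ \fa \subseteq \fg \ \text{abelian subalgebra}\}\]
the \textit{abelian rank} of $\fg$. Likewise, the abelian rank $\rka(G)$ of a finitely generated nilpotent group $G$ is the
maximum of the torsion-free ranks of its abelian subgroups. Writing $h(G)$ for the Hirsch length of $G$, we put
\[ f(n) := \max\{h(G) \ ; \ \rka(G)\le n\}.\]
By the Mal'cev correspondence, $f(n)$ is also the largest dimension of a nilpotent Lie algebra over $\QQ$ of abelian rank $\le n$.

A maximal abelian ideal of $\fg$ is its own centralizer, and this gives $f(n)\le n(n\!+\!1)/2$. In Problem 8.76 of the Kourovka Notebook \cite{Ko},
J.S.\ Wilson asked for a realistic upper bound, for the behavior of $f(n)$ for large $n$, and whether $f(n)$ grows at least quadratically.
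Milentyeva \cite{Mi04} answered the last question by proving $f(n)\ge (\frac{1}{8}\!+\!o(1))n^2$. Her examples have class $2$ and, like
Ol'shanskii's $p$-groups \cite{Ol78}, are given by alternating forms in general position. To our knowledge, neither of the constants $\frac{1}{8}$ and
$\frac{1}{2}$ has been improved since. Moreover, $\frac{1}{8}$ is optimal for Lie algebras of class $2$ over $\CC$, see \cite{BGH87,Mi07}. It turns out that
the correct constant over $\QQ$ is $\frac{1}{4}$.

\bigskip

\begin{thmA} Let $n\ge 1$.
\begin{enumerate}
\item If $F$ is infinite and $\fg$ is nilpotent with $\rka(\fg)\le n$, then $\fg$ has a metabelian subalgebra of codimension at most
$(n\!-\!1)\lceil\log_2n\rceil$, and
\[ \dim_F\fg \le \lfloor n^2/4\rfloor+n+(n\!-\!1)\lceil\log_2n\rceil.\]
\item Given positive integers $t,m$ with $t\equiv 2 \pmod 4$, there is a Lie algebra $\fg$ over $\QQ$ of class $2$ such that
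\[ \dim_\QQ\fg = t(m\!+\!1) \ \ \text{and} \ \ \rka(\fg)=t\!+\!m.\]
\end{enumerate} \end{thmA}

\bigskip
\noindent
Our proof of (1) bears some resemblance to a method that Chang and Farnsteiner \cite{CF}, adapting an argument of Ringel, used to study restricted Lie algebras without
commuting pairs. They obtain commuting elements by comparing $\dim[U,V]$ with $\dim V$, after an extremal choice of a root space has
put the comparison in their favor. Their basic lemma concerns pencils of linear maps and rests on the Projective Dimension Theorem, so it fails over $\QQ$.
For (1) we use dimension comparisons that hold over $\QQ$. Our extremal object is a linear
form of maximal rank, and the statement on pencils is a lemma of Duflo and Vergne \cite{DV69}. The new point is that each application of this lemma halves the depth at which
the lower central series becomes abelian, at the cost of fewer than $n$ dimensions.

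For (2) we exploit the failure of the Projective Dimension Theorem. Our algebras are sums of root spaces of a non-split torus, and the Galois group permutes these spaces in such a way
that essentially no commuting elements exist beyond those forced by linear algebra. This is best expressed in terms of forms.

\bigskip

\begin{corA} Let $t\equiv 2 \pmod 4$ and $m\ge 1$. There are $t$ alternating forms on $\QQ^{tm}$ having no common isotropic subspace of dimension
$m\!+\!1$. If $m\le t$, then any $t$ alternating forms on $\QQ^{tm}$ have a common isotropic subspace of dimension $m$. \end{corA}

\bigskip
\noindent
By contrast, Buhler, Gupta and Harris \cite{BGH87} showed that $t\ge 2$ alternating forms on $\CC^d$ always have a common isotropic subspace of dimension
$\lfloor (2d\!+\!t)/(t\!+\!2)\rfloor$. For $d=tm$ and large $t$ and $m$, this is about $2m$. Twisting alternating forms by Galois automorphisms is an old idea, used by Delsarte and Goethals
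\cite{DG75} and by Gow and Quinlan \cite{GQ09} to construct spaces of forms with prescribed ranks. What lets us control isotropic subspaces of every dimension is the
use of two complex conjugations that generate the Galois group.

Returning to groups, we obtain the answer to Wilson's question.

\bigskip

\begin{thmB} For every $n\ge 1$ we have
\[ \frac{(n\!+\!1)^2}{4}-4 \ \le \ f(n) \ \le \ \Big\lfloor\frac{n^2}{4}\Big\rfloor+n+(n\!-\!1)\lceil\log_2n\rceil.\]
In particular, $\lim_{n\to\infty}f(n)/n^2=\frac{1}{4}$. \end{thmB}

\bigskip
\noindent
A bound with the same leading term was proved by Halasi, Podoski, Pyber and Szab\'o \cite{HPPS} for the number of generators of subgroups of finite $p$-groups.
The number of generators measures only the top factor of a nilpotent group, whereas the Hirsch length takes all factors into account.

\emph{All Lie algebras in this paper have finite dimension.} We write $\fg^1:=\fg$ and $\fg^{i+1}:=[\fg,\fg^i]$ for the lower central series, so that
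$[\fg^i,\fg^j]\subseteq\fg^{i+j}$. A Lie algebra $\fg$ is \textit{metabelian} if $\fg^2$ is abelian. The center of $\fg$ is denoted by $C(\fg)$.

\bigskip

\section{Preliminaries}
\subsection{Centralizers and commuting elements}
Let $U,V$ be subspaces of a Lie algebra $\fg$ over $F$. If $F$ is algebraically closed, $\dim_FU=2$, $V\ne(0)$ and $\dim_F[U,V]\le\dim_FV$, then some non-zero element of $U$ commutes
with some non-zero element of $V$, see \cite[(1.1.1)]{CF}. The hypothesis on $F$ cannot be dropped.

\bigskip

\begin{Example} Let $k$ be a quadratic number field, and view the Heisenberg algebra $kx\oplus ky\oplus kz$ with $[x,y]=z$ as a Lie algebra over $\QQ$. The spaces $U:=kx$, $V:=ky$ and
$[U,V]=kz$ have dimension $2$, while $[u,v]\ne 0$ for all non-zero $u\in U$ and $v\in V$. \end{Example}

\bigskip
\noindent
The following weaker comparison holds over every field. We put $C_V(U):=\{v\in V \ ; \ [U,v]=(0)\}$.

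\bigskip

\begin{Lem} \label{CC1} Let $U,V\subseteq\fg$ be subspaces. Then
\[ \dim_FV \le \dim_FC_V(U)+(\dim_FU)(\dim_F[U,V]).\]
\end{Lem}

\begin{proof} The linear map $V\lra\Hom_F(U,[U,V])$ that sends $v$ to $u\mapsto[u,v]$ has kernel $C_V(U)$. \end{proof}

\bigskip
\noindent
Given an alternating bilinear map $\beta:V\!\times\!V\lra Z$, a subspace $U\subseteq V$ is called \textit{isotropic} if $\beta(U,U)=(0)$. We denote by $\fg_\beta:=V\oplus Z$ the Lie algebra with bracket
\[ [(v,z),(v',z')]:=(0,\beta(v,v')).\]
A subspace of $\fg_\beta$ is abelian exactly when its projection to $V$ is isotropic. Hence
\begin{equation} \label{rank} \rka(\fg_\beta)=\dim_FZ+\max\{\dim_FU \ ; \ U\subseteq V \ \text{isotropic}\}. \end{equation}

\bigskip

\begin{Cor} \label{CC2} If $\dim_FV=d$ and $\dim_FZ=t$, then every maximal isotropic subspace $U\subseteq V$ has dimension $\dim_FU\ge d/(t\!+\!1)$. \end{Cor}

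\begin{proof} By maximality, we have $C_V(U)=U$ in $\fg_\beta$. Lemma \ref{CC1} thus gives $d\le(1\!+\!t)\dim_FU$. \end{proof}

\bigskip

\begin{Lem} \label{CC3} If $\fg$ is nilpotent of class $c$, then $c\le 2\,\rka(\fg)$. \end{Lem}

\begin{proof} Put $j:=\lfloor c/2\rfloor\!+\!1$. As $2j>c$, the ideal $\fg^j$ is abelian. The chain $\fg^j\supseteq\cdots\supseteq\fg^{c+1}=(0)$ is strictly decreasing, so that
$\dim_F\fg^j\ge c\!+\!1\!-\!j=\lceil c/2\rceil$. \end{proof}

\bigskip

\subsection{Linear forms of maximal rank}
Let $\fn$ be a Lie algebra. Every $\lambda\in\fn^\ast$ defines an alternating form $B_\lambda(x,y):=\lambda([x,y])$ on $\fn$, with radical
\[ \fn_\lambda:=\{x\in\fn \ ; \ \lambda([x,\fn])=(0)\}.\]
We say that $\lambda$ is \textit{regular} if the rank of $B_\lambda$ is as large as possible. The next result is due to Duflo and Vergne \cite{DV69}. We include its short proof, which shows
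that $F$ need not be algebraically closed.

\bigskip

\begin{Lem} \label{LF1} Suppose that $F$ is infinite. If $\lambda\in\fn^\ast$ is regular, then $\fn_\lambda$ is abelian. \end{Lem}

\begin{proof} Let $w_1,\ldots,w_r$ be a basis of a complement of $\fn_\lambda$ in $\fn$. Then $B_\lambda$ has rank $r$, and the matrix $M:=(B_\lambda(w_a,w_b))_{a,b}$ is invertible.

Let $x,y\in\fn_\lambda$ and $\mu\in\fn^\ast$. For $u\in F$, we consider the matrix of $B_{\lambda+u\mu}$ whose rows are indexed by $w_1,\ldots,w_r,x$ and whose columns are indexed by $w_1,\ldots,w_r,y$.
It has the shape
\[ \begin{pmatrix} M+uM' & uP \\ uQ & u\,\mu([x,y]) \end{pmatrix},\]
with $M',P,Q$ independent of $u$. Its determinant is a polynomial in $u$, whose linear coefficient is $\mu([x,y])\det M$. Since $\lambda$ is regular, this polynomial vanishes on the infinite field $F$.
Thus, $\mu([x,y])=0$ for every $\mu\in\fn^\ast$, whence $[x,y]=0$. \end{proof}

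\bigskip

\subsection{Dihedral fields}
Let $K$ be a number field. An automorphism $\tau$ of $K$ of order $2$ will be called \textit{definite}, provided
\[ \sum_{a=1}^m x_a\tau(x_a)\ne 0 \ \ \ \text{for all} \ m\ge 1 \ \text{and all} \ (x_1,\ldots,x_m)\in K^m\!\smallsetminus\!\{0\}.\]
If $K\subseteq\CC$ and $\tau$ is induced by complex conjugation, then $\tau$ is definite. Any conjugate of a definite automorphism under the automorphism group of $K$ is also definite.

We require two facts from class field theory. Let $k$ be an imaginary quadratic field with ring of integers $\cO_k$, and let $\cO=\ZZ\!+\!\ell\cO_k$ be the order of conductor $\ell$.
\begin{enumerate}
\item[(a)] If $k$ has class number $1$ and $\cO_k^\times=\{\pm1\}$, then the ideal class group of $\cO$ is
$\Cl(\cO)\cong(\cO_k/\ell\cO_k)^\times/(\ZZ/\ell\ZZ)^\times$, see \cite[\S7.D]{Cox}.
\item[(b)] The ring class field $H\subseteq\CC$ of $\cO$ is Galois over $\QQ$. We have $\Gal(H/k)\cong\Cl(\cO)$, and complex conjugation acts on this group by inversion, see \cite[Lemma 9.3]{Cox}.
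\end{enumerate}

\bigskip

\begin{Lem} \label{DF1} Let $e\ge 1$ be odd. There is a Galois extension $K/\QQ$ of degree $2e$, whose Galois group is generated by two definite automorphisms $\tau_1,\tau_2$. \end{Lem}

\begin{proof} The field $k:=\QQ(\sqrt{-7})$ has class number $1$ and units $\pm1$. Dirichlet's Theorem provides a prime $\ell\equiv-1\pmod{7e}$. By quadratic reciprocity, we have
\[ \Big(\frac{-7}{\ell}\Big)=\Big(\frac{\ell}{7}\Big)=\Big(\frac{-1}{7}\Big)=-1,\]
so that $\ell$ is inert in $k$. In view of (a), the group $\Cl(\cO)\cong\FF_{\ell^2}^\times/\FF_\ell^\times$ is cyclic of order $\ell\!+\!1$, a multiple of $e$.

Let $K\subseteq H$ be the fixed field of the subgroup of index $e$ of $\Gal(H/k)$. Owing to (b), the extension $K/\QQ$ is Galois of degree $2e$. Its group is generated by a generator $\sigma$ of $\Gal(K/k)$
and by complex conjugation $\tau_1$, and we have $\tau_1\sigma\tau_1=\sigma^{-1}$. Both $\tau_1$ and $\tau_2:=\sigma\tau_1\sigma^{-1}=\sigma^2\tau_1$ are definite. Since $e$ is odd, $\tau_2\tau_1=\sigma^2$ generates $\langle\sigma\rangle$.
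Hence $\tau_1$ and $\tau_2$ generate $\Gal(K/\QQ)$. \end{proof}

\bigskip

\section{Metabelian subalgebras}\label{S:MS}
In this section we prove part (1) of Theorem A. We begin with the metabelian case, which amounts to Schur's bound \cite{Sch} for commuting nilpotent matrices.

\bigskip

\begin{Lemma} \label{MS1} Let $\fh$ be nilpotent and metabelian with $\rka(\fh)\le n$. Then
\[ \dim_F\fh\le\lfloor n^2/4\rfloor+n.\] \end{Lemma}

\begin{proof} Let $\fa$ be maximal among the abelian subalgebras of $\fh$ that contain $\fh^2$. Then $\fa$ is an ideal such that $C_\fh(\fa)=\fa$. We choose a subspace $U$ with
\[ \fa=U\oplus[\fh,\fa].\]
Since $\fh$ acts nilpotently on $\fa$, the space $\fa$ is spanned by the elements $(\ad y_1)\cdots(\ad y_s)(u)$, where $s\ge0$, $y_1,\ldots,y_s\in\fh$ and $u\in U$. As $[\fh^2,\fa]=(0)$, the operators $(\ad y)|_\fa$ commute with each other.
Hence an element of $\fh$ that centralizes $U$ centralizes all of $\fa$, so that $C_\fh(U)=\fa$.

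We put $a:=\dim_F\fa\le n$ and $r:=\dim_FU$. Then $\dim_F[U,\fh]\le a\!-\!r$, and Lemma \ref{CC1} yields
\[ \dim_F\fh\le a+r(a\!-\!r)\le n+\lfloor n^2/4\rfloor,\]
as asserted. \end{proof}

\bigskip
\noindent
The passage to the metabelian case is based on the following result.

\bigskip

\begin{Proposition} \label{MS2} Suppose that $F$ is infinite, and let $\fg$ be nilpotent. For every $i\ge2$ there is a subalgebra $\fh\subseteq\fg$ such that
\begin{enumerate}
\item[(a)] $\fh^i$ is abelian, and
\item[(b)] $\dim_F\fg/\fh\le\max\{\dim_F\fg^{2i-1}\!-\!1,0\}$.
\end{enumerate} \end{Proposition}

\begin{proof} We consider the ideals $\fn:=\fg^i$ and $\fb:=\fg^{2i-1}\subseteq\fn$. Let $\lambda\in\fn^\ast$ be regular for the Lie algebra $\fn$, and put
\[ \fh:=\{x\in\fg \ ; \ \lambda([x,\fb])=(0)\}.\]
Given $x,y\in\fh$ and $b\in\fb$, the elements $[x,b]$ and $[y,b]$ belong to $\fb$, so that
\[ \lambda([[x,y],b])=\lambda([x,[y,b]])-\lambda([y,[x,b]])=0.\]
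Thus, $\fh$ is a subalgebra of $\fg$.

(a) Let $u\in\fh^i\subseteq\fn$. The operator $\ad u$ is a linear combination of products $(\ad x_1)\cdots(\ad x_i)$ with $x_1,\ldots,x_i\in\fh$. For $v\in\fn=\fg^i$ we have
\[ b:=(\ad x_2)\cdots(\ad x_i)(v)\in\fg^{2i-1}=\fb,\]
and $x_1\in\fh$ implies $\lambda([x_1,b])=0$. Consequently, $\lambda([u,\fn])=(0)$. This shows that $\fh^i\subseteq\fn_\lambda$, and the latter algebra is abelian by Lemma \ref{LF1}.

(b) If $\fb=(0)$, then $\fh=\fg$. Otherwise, the ideal $\fb$ of the nilpotent Lie algebra $\fg$ meets $C(\fg)$ non-trivially. As $\fh$ is the kernel of the linear map
\[ \fg\lra(\fb/(\fb\cap C(\fg)))^\ast \ \ ; \ \ x\mapsto\lambda([x,-]),\]
its codimension is at most $\dim_F\fb\!-\!1$. \end{proof}

\bigskip

\begin{Theorem} \label{MS3} Suppose that $F$ is infinite. Let $\fg$ be nilpotent with $\rka(\fg)\le n$, where $n\ge1$. If $s\ge0$ is such that $\fg^{2^s+1}$ is abelian, then $\fg$ has a metabelian subalgebra of codimension at most $s(n\!-\!1)$, and
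\[ \dim_F\fg\le\lfloor n^2/4\rfloor+n+s(n\!-\!1).\]
The hypothesis on $s$ holds for $s=\lceil\log_2n\rceil$. \end{Theorem}

\begin{proof} We construct the subalgebra by induction on $s$. If $s=0$, then $\fg$ is metabelian. Let $s\ge1$ and put $i:=2^{s-1}\!+\!1$, so that $2i\!-\!1=2^s\!+\!1$. Being abelian, $\fg^{2i-1}$ has dimension at most $n$.
Proposition \ref{MS2} provides a subalgebra $\fh\subseteq\fg$ of codimension at most $n\!-\!1$ such that $\fh^{2^{s-1}+1}$ is abelian. Since $\rka(\fh)\le n$, the inductive hypothesis gives a metabelian subalgebra of $\fh$ of codimension at most $(s\!-\!1)(n\!-\!1)$ in $\fh$.
Its codimension in $\fg$ is at most $s(n\!-\!1)$, and Lemma \ref{MS1} yields the bound on $\dim_F\fg$.

Finally, let $s=\lceil\log_2n\rceil$ and $j:=2^s\!+\!1$. Then $2j>2n$, so that Lemma \ref{CC3} implies $[\fg^j,\fg^j]\subseteq\fg^{2j}=(0)$. \end{proof}

\bigskip
\noindent
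This is part (1) of Theorem A. For algebras of bounded class, the error term is linear in $n$.

\bigskip

\begin{Corollary} \label{MS4} Suppose that $F$ is infinite and let $c\ge3$. If $\fg$ is nilpotent of class $\le c$ with $\rka(\fg)\le n$, then
\[ \dim_F\fg\le\lfloor n^2/4\rfloor+n\lceil\log_2(c\!-\!1)\rceil.\] \end{Corollary}

\begin{proof} For $s:=\lceil\log_2(c\!-\!1)\rceil\!-\!1$ we have $2(2^s\!+\!1)>c$, so that $\fg^{2^s+1}$ is abelian. Now apply Theorem \ref{MS3}. \end{proof}

\bigskip

\section{Central extensions defined by dihedral fields}\label{S:CE}
Let $e\ge1$ be odd and $m\ge1$. We fix a field $K$ with automorphisms $\tau_1,\tau_2$ as in Lemma \ref{DF1}, and write $\Gamma:=\Gal(K/\QQ)$. The spaces
\[ K_i^-:=\{z\in K \ ; \ \tau_i(z)=-z\} \ \ \ \ \ (i=1,2)\]
have dimension $e$ over $\QQ$. For $x,y\in K^m$ we put
\[ h_i(x,y):=\sum_{a=1}^mx_a\tau_i(y_a) \ \ \ \text{and} \ \ \ \beta_i(x,y):=h_i(x,y)-h_i(y,x).\]
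Since $\tau_i(h_i(x,y))=h_i(y,x)$, we obtain an alternating $\QQ$-bilinear map
\[ \beta=(\beta_1,\beta_2):K^m\!\times\!K^m\lra K_1^-\oplus K_2^-.\]

\bigskip

\begin{Definition} We denote by $\fg(e,m):=\fg_\beta=K^m\oplus K_1^-\oplus K_2^-$ the resulting Lie algebra over $\QQ$. \end{Definition}

\bigskip

\begin{Proposition} \label{CE1} Let $x^{(1)},\ldots,x^{(r)}\in K^m$ be linearly independent over $\QQ$ and such that $\beta(x^{(a)},x^{(b)})=0$ for all $a,b$. Then these vectors are linearly independent over $K$.
In particular, $r\le m$. \end{Proposition}

\begin{proof} We consider the space
\[ W:=\{c\in K^r \ ; \ \textstyle\sum_{a=1}^rc_ax^{(a)}=0\}\]
of $K$-linear relations, whose elements we write as rows. By assumption, $W\cap\QQ^r=(0)$.

Let $i\in\{1,2\}$ and let $M:=(h_i(x^{(a)},x^{(b)}))_{a,b}$ be the Gram matrix of the given vectors. We first verify that
\[ (\ast) \ \ \ \ \ \ W=\{c\in K^r \ ; \ cM=0\}.\]
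Given $c\in K^r$, we put $y:=\sum_ac_ax^{(a)}$. The $b$-th entry of $cM$ is $h_i(y,x^{(b)})$, so that $y=0$ implies $cM=0$. Conversely, if $cM=0$, then
\[ h_i(y,y)=\sum_{b=1}^r\tau_i(c_b)\,h_i(y,x^{(b)})=0.\]
As $\tau_i$ is definite, we conclude that $y=0$. This proves ($\ast$).

The condition $\beta_i(x^{(a)},x^{(b)})=0$ says that
\[ h_i(x^{(a)},x^{(b)})=h_i(x^{(b)},x^{(a)})=\tau_i(h_i(x^{(a)},x^{(b)})).\]
Hence $\tau_i$ fixes every entry of $M$, and ($\ast$) shows that $W$ is stable under the coordinatewise action of $\tau_i$ on $K^r$. Since $\tau_1$ and $\tau_2$ generate $\Gamma$, the space $W$ is $\Gamma$-stable.

Now let $c\in W$. For every $z\in K$ we have
\[ (\Tr_{K/\QQ}(zc_1),\ldots,\Tr_{K/\QQ}(zc_r))=\sum_{\gamma\in\Gamma}\gamma(zc)\in W\cap\QQ^r=(0).\]
The trace form of $K/\QQ$ being non-degenerate, it follows that $c=0$. Thus, $W=(0)$. \end{proof}

\bigskip

\begin{Theorem} \label{CE2} The Lie algebra $\fg(e,m)$ has class $2$, and
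\[ \dim_\QQ\fg(e,m)=2e(m\!+\!1) \ \ ; \ \ \rka(\fg(e,m))=2e\!+\!m.\] \end{Theorem}

\begin{proof} The dimension is $2em\!+\!2e$. By Proposition \ref{CE1}, an isotropic $\QQ$-subspace of $K^m$ has dimension at most $m$. In particular, $\beta\ne0$, so the class is $2$. As $\QQ^m\subseteq K^m$ is isotropic, the formula for the abelian rank follows from (\ref{rank}). \end{proof}

\bigskip
\noindent
Setting $t=2e$, we obtain part (2) of Theorem A. The Corollary stated in the Introduction follows as well. The coordinates of $\beta$ relative to a basis of $K_1^-\oplus K_2^-$ are $t$ forms on $K^m\cong\QQ^{tm}$ with the required property.
If $m\le t$, then $tm/(t\!+\!1)>m\!-\!1$, and the second assertion is a consequence of Corollary \ref{CC2}.

\bigskip

\begin{Example} For $e=3$ and $m=6$ we get six alternating forms on $\QQ^{36}$ whose largest common isotropic subspaces have dimension $6$. According to \cite{BGH87}, any six alternating forms on $\CC^{36}$ have a common isotropic subspace of dimension $9$. \end{Example}

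\bigskip

\begin{Remark} The algebras $\fg(e,m)$ are far from generic. The field $K$ acts on $\fg(e,m)$ as a non-split torus of derivations, via
\[ a\cdot(x,z_1,z_2):=(ax,(a\!+\!\tau_1(a))z_1,(a\!+\!\tau_2(a))z_2).\]
Since $K\subseteq\CC$, there results a root space decomposition
\[ K^m\otimes_\QQ\CC=\bigoplus_{\gamma\in\Gamma}V_\gamma,\]
with $V_\gamma\cong\CC^m$. The formula for $\beta_i$ shows that $[V_\gamma,V_\delta]=(0)$ unless $\delta\in\{\gamma\tau_1,\gamma\tau_2\}$. Hence the spaces $V_\gamma$ with $\gamma\in\langle\tau_2\tau_1\rangle$, together with $(K_1^-\oplus K_2^-)\otimes_\QQ\CC$, span an abelian subalgebra of
$\fg(e,m)\otimes_\QQ\CC$ of dimension $e(m\!+\!2)$. This is more than half of the total dimension. The smallness of $\rka(\fg(e,m))$ is therefore an arithmetic phenomenon. \end{Remark}

\bigskip

\section{Nilpotent groups of abelian rank $\le n$}\label{S:NG}
We recall the Mal'cev correspondence, cf.\ \cite[Chap.\ 6]{Se}. The Baker-Campbell-Hausdorff formula endows every nilpotent Lie algebra $\fg$ over $\QQ$ with a group structure $(\fg,\ast)$. Two elements $x,y$ commute in this group if and only if $[x,y]=0$, in which case $x\ast y=x\!+\!y$.

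Given a finitely generated torsion-free nilpotent group $G$, there is such a Lie algebra $\fg$ and an embedding $G\subseteq(\fg,\ast)$ such that every element of $\fg$ has a positive integral multiple in $G$. We have $\dim_\QQ\fg=h(G)$, and $G$ and $\fg$ have the same class.
Every nilpotent Lie algebra over $\QQ$ arises in this way. For an arbitrary finitely generated nilpotent group $G$, the elements of finite order form a finite normal subgroup $T$, and we call the Lie algebra of $G/T$ the \textit{Mal'cev algebra} of $G$.

\bigskip

\begin{Lemma} \label{NG1} Let $G$ be a finitely generated nilpotent group with Mal'cev algebra $\fg$. Then $h(G)=\dim_\QQ\fg$ and $\rka(G)=\rka(\fg)$. \end{Lemma}

\begin{proof} Since $T$ is finite, we have $h(G)=h(G/T)$ and $\rka(G)\le\rka(G/T)$. Let $B/T$ be an abelian subgroup of $G/T$. Then $B$ is finitely generated with finite commutator subgroup, so its center has finite index in $B$. This center has the same torsion-free rank as $B/T$, whence $\rka(G)=\rka(G/T)$.
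We may therefore assume that $G\subseteq(\fg,\ast)$.

An abelian subgroup of $G$ of rank $r$ is an additive subgroup of $\fg$, whose $\QQ$-span is an abelian subalgebra of dimension $r$. Conversely, suitable multiples of the elements of a basis of an $r$-dimensional abelian subalgebra belong to $G$, and they generate a free abelian subgroup of rank $r$. \end{proof}

\bigskip
\noindent
We can now prove Theorem B.

\bigskip

\begin{Theorem} \label{NG2} The following statements hold:
\begin{enumerate}
\item If $G$ is a finitely generated nilpotent group with $\rka(G)\le n$, where $n\ge1$, then
\[ h(G)\le\lfloor n^2/4\rfloor+n+(n\!-\!1)\lceil\log_2n\rceil.\]
\item For every $n\ge3$ there is a finitely generated torsion-free nilpotent group $G$ of class $2$ such that
\[ \rka(G)=n \ \ \text{and} \ \ h(G)\ge\frac{(n\!+\!1)^2}{4}-4.\]
\end{enumerate} \end{Theorem}

\begin{proof} (1) This follows from Lemma \ref{NG1} and Theorem \ref{MS3}.

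(2) There is an integer $t\equiv2\pmod4$ such that
\[ 2\le t<n \ \ \text{and} \ \ \Big|t-\frac{n\!+\!1}{2}\Big|\le2.\]
Indeed, we may take $t=2$ for $n\le7$. For $n>7$, the interval defined by the second condition contains four consecutive integers, all of which satisfy the first.
Let $G$ be torsion-free with Mal'cev algebra $\fg(t/2,n\!-\!t)$. Theorem \ref{CE2} and Lemma \ref{NG1} yield $\rka(G)=n$ as well as
\[ h(G)=t(n\!+\!1\!-\!t)=\frac{(n\!+\!1)^2}{4}-\Big(t-\frac{n\!+\!1}{2}\Big)^2\ge\frac{(n\!+\!1)^2}{4}-4,\]
as required. \end{proof}

\bigskip
\noindent
For $n\le2$, the lower bound of Theorem B is negative, so the proof of that theorem is complete. We close by solving the inequalities for the abelian rank.

\bigskip

\begin{Corollary} \label{NG3} Let $h\ge1$.
\begin{enumerate}
\item Every finitely generated nilpotent group of Hirsch length $h$ contains a free abelian subgroup of rank at least $2\sqrt{h}-2\lceil\log_2h\rceil-2$.
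\item There is a finitely generated torsion-free nilpotent group of Hirsch length $h$ and of class $\le2$, whose abelian subgroups have rank at most $2\sqrt{h\!+\!4}$.
\end{enumerate} \end{Corollary}

\begin{proof} (1) Let $n$ be the abelian rank of the group, so that $1\le n\le h$. Theorem \ref{NG2}(1) gives
\[ h\le\frac{n^2}{4}+n(1\!+\!\lceil\log_2h\rceil)\le\Big(\frac{n}{2}+1+\lceil\log_2h\rceil\Big)^2,\]
and the assertion follows by taking square roots.

(2) Put $n:=\lfloor2\sqrt{h\!+\!4}\rfloor\ge3$. Then $(n\!+\!1)^2/4-4\ge h$, and Theorem \ref{NG2}(2) provides a group of abelian rank $n$ and of Hirsch length at least $h$. Being polycyclic, it has a subgroup of Hirsch length $h$. \end{proof}

\bigskip

\begin{Remarks} (1) Let $c\ge2$, and let $f_c(n)$ be defined like $f(n)$, but for groups of class $\le c$. By Lemma \ref{MS1}, Corollary \ref{MS4} and Theorem \ref{NG2}(2), the difference $f_c(n)-n^2/4$ has exact order of growth $n$. We do not know whether this also holds for $f(n)$, that is, whether the logarithm in Theorem B can be removed.

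(2) Proposition \ref{CE1} depends on definite Hermitian forms in arbitrarily many variables, and these do not exist over finite fields. Our construction therefore does not improve Ol'shanskii's bound \cite{Ol78} for finite $p$-groups. \end{Remarks}

\bigskip

\begin{thebibliography}{99}

\bibitem{BGH87} J. Buhler, R. Gupta and J. Harris, \textit{Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups}. J. Algebra \textbf{108} (1987), 269--279.

\bibitem{CF} H. Chang and R. Farnsteiner, \textit{Finite group schemes of $p$-rank $\le1$}. Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 297--323.

\bibitem{Cox} D.A. Cox, \textit{Primes of the Form $x^2+ny^2$}. Wiley, New York, 1989.

\bibitem{DG75} P. Delsarte and J.-M. Goethals, \textit{Alternating bilinear forms over ${\rm GF}(q)$}. J. Combin. Theory Ser. A \textbf{19} (1975), 26--50.

\bibitem{DV69} M. Duflo and M. Vergne, \textit{Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de Lie}. C. R. Acad. Sci. Paris S\'er. A \textbf{268} (1969), 583--585.

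\bibitem{GQ09} R. Gow and R. Quinlan, \textit{Galois extensions and subspaces of alternating bilinear forms with special rank properties}. Linear Algebra Appl. \textbf{430} (2009), 2212--2224.

\bibitem{HPPS} Z. Halasi, K. Podoski, L. Pyber and E. Szab\'o, \textit{On $p$-groups with a maximal elementary abelian normal subgroup of rank $k$}. arXiv:2305.02037.

\bibitem{Ko} E.I. Khukhro and V.D. Mazurov (eds.), \textit{Unsolved Problems in Group Theory. The Kourovka Notebook}. arXiv:1401.0300.

\bibitem{Mi04} M.V. Milentyeva, \textit{On the torsion-free ranks of finitely generated nilpotent groups and of their abelian subgroups}. J. Group Theory \textbf{7} (2004), 403--408.

\bibitem{Mi07} M.V. Milentyeva, \textit{On the dimensions of commutative subalgebras and subgroups of nilpotent algebras and Lie groups of class $2$}. arXiv:1408.2315.

\bibitem{Ol78} A.Yu. Ol'shanskii, \textit{The number of generators and orders of abelian subgroups of finite $p$-groups}. Math. Notes \textbf{23} (1978), 183--185.

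\bibitem{Sch} I. Schur, \textit{Zur Theorie der vertauschbaren Matrizen}. J. Reine Angew. Math. \textbf{130} (1905), 66--76.

\bibitem{Se} D. Segal, \textit{Polycyclic Groups}. Cambridge Tracts in Mathematics \textbf{82}, Cambridge University Press, 1983.

\end{thebibliography}

\end{document}
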